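# O-Minimal Invariants and Ranking Functions for Guarded Linear Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almagor, Chistikov, Ouaknine, and Worrell showed how to decide whether the orbit of one point under one matrix has an o-minimal invariant avoiding a given set. We determine what o-minimal reasoning can prove about linear loops with arbitrary polynomial guards, sets of initial states, and symbolic coefficients. We obtain two main results. First, it is decidable, unconditionally and in every dimension, whether such a loop has a termination certificate in *some* o-minimal structure. If it does, then it has a semi-algebraic ranking function, which we compute. Second, a flat program built from such loops has an o-minimal safety invariant only if it has one definable with real exponentiation. When the guards are insensitive to irrational rotations, the existence of such invariants is decidable if and only if the theory of the real exponential field is decidable, and hence is decidable under Schanuel's conjecture.

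## 1. Introduction

We study certificates of safety and termination for programs built from loops of the form

$$\texttt{while } (c,y)\in G \texttt{ do } y\leftarrow A(c)\,y. \tag{1}$$

Here $y$ is a vector of real variables, $c$ is a possibly empty vector of symbolic constants, and $A(c)$ is a matrix of polynomials. The guard $G$ may be any Boolean combination of polynomial inequalities. We assume that the arguments of the non-zero eigenvalues of $A(c)$ take only finitely many values as $c$ varies. This covers every constant matrix and every family with real spectrum, such as a triangular one.

Exact analysis of these loops is hard. For a constant matrix and one initial point, halting on a hyperplane is the Skolem Problem, and halting on a half-space amounts to the Positivity Problem. Recent preprints derive decidability of the former, and of the latter for simple recurrences, from an effective Vojta inequality; see [3]. Positivity remains open in general and faces serious Diophantine obstacles [16]. With a set of initial states, or with several loops in sequence, the exact questions become undecidable (Remark 2.1).

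One therefore looks for certificates: inductive invariants for safety, and ranking functions or transition invariants for termination [5, 17]. Most methods search within a template, such as polyhedra or polynomials of bounded degree. Their failure says nothing about larger templates. Almagor et al. [1] removed this limitation in one setting, by deciding the existence of an invariant definable in *any* o-minimal structure. Their setting has one matrix and one initial point, and their invariants are preserved by the update at every state. A typical correctness proof needs more. It starts from a precondition, passes through several loops, uses invariants that are preserved only while the guard holds, and includes a termination argument.

**Main contributions.** We treat these features as follows.

1. *Structure.* For each loop (1) we define explicit relations $\rightsquigarrow_N$, called jumps. Every o-minimal family of invariants is closed under $\rightsquigarrow_N$ for large $N$, and the jumps in turn generate invariants (Theorems 4.1 and 5.1). Consequently, real exponentiation suffices for all o-minimal safety proofs of flat programs.
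2. *Safety.* For flat programs whose loops are *aligned*, the existence of an o-minimal invariant is decidable if and only if the theory of the real exponential field is decidable (Theorem 6.1). All unguarded loops, and all loops with real spectrum, are aligned. The "only if" direction holds already for purely semi-algebraic programs.
3. *Termination.* For every loop (1) and every semi-algebraic precondition, it is unconditionally decidable whether an o-minimal termination certificate exists. If one does, a single real-valued semi-algebraic ranking function suffices (Theorem 6.4).

These results concern certificates and do not decide Positivity. Removing alignment from the second result would do so (Remark 6.3).

The main idea is geometric. An orbit lies on a cylinder $\mathbb R\times\mathbb T$, where $\mathbb T$ is a compact group. Each iteration advances time by one and rotates the $\mathbb T$-coordinate. The guard cuts holes in the cylinder, and it may happen that no run crosses a given long stretch. Suppose, however, that at every time in the stretch *some* run survives for $N$ steps. An o-minimal invariant changes its shape only a bounded number of times, so for large $N$ it cannot separate these unrelated runs. It must propagate from one to the next across the whole stretch. For termination, this leads to a simple criterion: the holes must eventually have a size that is bounded below, uniformly in the initial state.

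The closest work is [1], whose trajectory cones are the images of a point under our jumps when there is no guard. The splitting of a matrix into a scaling and a rotation is used in [1, 2] and developed systematically by Karimov [11]. Reading eventual signs from dominant terms is also standard [1, 10, 11]. Semi-algebraic invariants for point targets are due to Fijalkow et al. [8]. Acceleration of flat programs in Presburger arithmetic is studied in [9], and parametric orbits in [4].

For termination, polyhedral guards were treated by Tiwari and Braverman [19, 6]. Karimov, Ouaknine, and Worrell recently handled arbitrary polyhedral transition relations [12]. For polynomial guards, there are results under additional hypotheses on the dominant terms [21], for triangular updates [10], and for compact guards, where polynomial ranking functions are complete [15]. Our termination theorem needs none of these hypotheses.

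## 2. Preliminaries and Main Definitions

Let $\mathfrak R_0$ be the ordered field of real numbers, and let $\mathfrak R_{\exp}$ be its expansion by the exponential function. An expansion of $\mathfrak R_0$ is *o-minimal* if its definable subsets of $\mathbb R$ are finite unions of points and intervals. A certificate is *o-minimal* if all its components are definable, with real parameters, in one such structure. Inputs and outputs of algorithms are formulas without parameters. We identify $\mathbb C$ with $\mathbb R^2$.

We use the following facts.

- The theory of $\mathfrak R_0$ has effective quantifier elimination (Tarski), and $\mathfrak R_{\exp}$ is o-minimal [20].
- Every o-minimal expansion of $\mathfrak R_0$ remains o-minimal when $\exp$ is added [18]. We therefore assume that $\exp$ is present.
- *Uniform finiteness* [7]: in an o-minimal structure, the members of a definable family of subsets of $\mathbb R$ have a bounded number of boundary points.
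- The theory of $\mathfrak R_{\exp}$ is decidable if Schanuel's conjecture holds. Unconditionally, it is decidable if its true existential sentences are recursively enumerable [13].

**Loops.** A *loop* on $\mathbb R^d$ is a pair $(f,G)$. The guard $G\subseteq\mathbb R^d$ is $\mathfrak R_{\exp}$-definable. The update is $f(c,y)=(c,A(c)y)$, where $A$ is a square matrix over $\mathbb Q[c]$ for which

$$\Xi=\{\lambda/|\lambda| \;:\; \lambda\neq0\text{ is an eigenvalue of }A(c)\text{ for some real }c\}$$

is finite. Affine updates are included by adding a coordinate equal to $1$.

We write $x\to f(x)$ when $x\in G$, and put

$$G_N=\{x : f^j(x)\in G\text{ for }0\le j<N\}.$$

A set $I$ is *stable* if $f(I\cap G)\subseteq I$. We write $R\,;R'$ for composition of relations from left to right, $R(X)$ for the image of a set, and $\to^{<n}$ for $\bigcup_{0\le j<n}\to^j$.

**Flat programs.** A *flat program* is a finite directed acyclic graph. Each vertex $v$ carries a loop on some $\mathbb R^{d_v}$, a set $S_v$ of initial states, and a set $F_v$ of bad states. Each edge $e$ from $v$ to $w$ carries a relation $R_e\subseteq\mathbb R^{d_v}\times\mathbb R^{d_w}$. All these data are $\mathfrak R_{\exp}$-definable. An execution repeatedly takes either a loop step or an edge. An ordinary while loop is modelled by including the negated guard in the outgoing edge relations.

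An *invariant* is a family of stable sets $I_v\supseteq S_v$ such that $R_e(I_v)\subseteq I_w$ for every edge $e$ from $v$ to $w$. It is *safe* if $I_v\cap F_v=\emptyset$ for every $v$.

**Termination certificates.** Let $S$ be a set of initial states for $(f,G)$. A *termination certificate* consists of a set $I\supseteq S$ with $f(I)\subseteq I$, and relations $W_1,\dots,W_k$, none of which has an infinite forward chain. Their union $W$ must satisfy:

1. $(x,f(x))\in W$ for all $x\in I\cap G$;
2. $W(x)$ is stable for every $x$.

This is an inductive transition invariant in the sense of Podelski and Rybalchenko [17], supported by an invariant in the sense of [1]. By Ramsey's theorem, it proves termination from $S$. For termination from all states, take $I=S=\mathbb R^d$.

A *ranking function* on $I$ is a map $\rho:I\to[0,\infty)$ with $\rho(f(x))\le\rho(x)-1$ for $x\in I\cap G$. It gives the certificate $W=\{(x,y)\in I^2:\rho(y)\le\rho(x)-1\}$. More generally, any map that decreases in a transitive well-founded order gives a certificate. This includes lexicographic ranking functions.

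**Remark 2.1.** Safety and termination themselves are undecidable here, by Hilbert's tenth problem. For safety, increment $n$ counters in $n$ consecutive loops and test a polynomial equation $Q=0$. For termination, use the update $y\leftarrow y+1$, the guard $\bigwedge_i\neg(0<c_i-y<1)$, and the initial condition $y=0$, $c\ge0$, $Q(c)=0$. A run is infinite exactly when $c\in\mathbb N^n$.

## 3. From Runs to Flows and Jumps

Fix a loop $(f,G)$. The set $\Xi$ is finite and definable in $\mathfrak R_0$ without parameters, so it consists of computable algebraic numbers. Let $u=(\xi)_{\xi\in\Xi}\in\mathbb C^\Xi$, and let $\mathbb T$ be the closure of $\{u^n:n\in\mathbb N\}$ under coordinatewise multiplication.

The set $\mathbb T$ is a compact group. By the theorems of Kronecker and Masser [14], it is semi-algebraic and computable; see [1, Section 3]. We give it the maximum metric, which is translation invariant. An *$\varepsilon$-ball* is an open ball of radius $\varepsilon$ in $\mathbb T$.

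Let $E=\{(c,y):y\in\operatorname{im}A(c)^d\}$, so that $f^d(\mathbb R^d)=E$. For $x=(c,y)\in E$, $t\in\mathbb R$, and $p\in\mathbb T$, define

$$x[t,p]=\Bigl(c,\ \sum_{\lambda\ne0}p_{\lambda/|\lambda|}\,|\lambda|^t\sum_{j<d}\binom tj\Bigl(\frac{A(c)}{\lambda}-\mathrm{Id}\Bigr)^j\pi_\lambda y\Bigr). \tag{2}$$

Here $\lambda$ ranges over the eigenvalues of $A(c)$, and $\pi_\lambda$ is the spectral projection onto the generalised eigenspace of $\lambda$.

**Lemma 3.1.**

1. *Formula (2) defines an action of $\mathbb R\times\mathbb T$ on $E$, and $f(x)=x[1,u]$.*
2. *The action is effectively $\mathfrak R_{\exp}$-definable. Its restrictions to $t=0$ and $t=1$ are semi-algebraic. If all non-zero eigenvalues have modulus $1$, the whole action is semi-algebraic.*
3. *For every $\varepsilon>0$ there is $M(\varepsilon)$ such that, for every $p\in\mathbb T$, the points $u^jp$ with $0\le j<M(\varepsilon)$ meet every $\varepsilon$-ball.*

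*Proof.* On $\mathbb T$ we have $p_{\bar\xi}=\overline{p_\xi}$. Conjugate eigenvalues thus contribute conjugate terms, and (2) is real. On the generalised eigenspace of $\lambda$, the matrix $A(c)/\lambda-\mathrm{Id}$ is nilpotent. The group law therefore follows from Vandermonde's identity, and substitution gives $x[1,u]=f(x)$.

Eigenvalues and spectral projections are first-order definable from $c$, which gives (2). For (3), compactness shows that some finite initial segment of $(u^j)_j$ meets every $\varepsilon$-ball. So does each of its translates. ∎

**Definition 3.2.** Let $N\ge1$ and $x\in E$. A time $\tau\in\mathbb R$ is *$N$-passable for $x$* if $x[s,p]\in G_N$ for some $s\in[\tau-1,\tau]$ and $p\in\mathbb T$.

There is a *jump* $x\rightsquigarrow_N y$ if $x\in G_N$ and there exist $t\ge0$ and $p\in\mathbb T$ such that:

- every time in $[0,t]$ is $N$-passable for $x$;
- the point $z=x[t,p]$ lies in $G_N$, and $y=f^N(z)$.

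The runs that witness passability at different times need not belong to one orbit. Jumps are effectively $\mathfrak R_{\exp}$-definable.

**Example 3.3.** If $G=\mathbb R^d$, the jumps from $x$ lead exactly to the points $x[t,p]$ with $t\ge N$ and $p\in\mathbb T$. This set is a trajectory cone of [1].

## 4. Constructing Invariants from Jumps

Define

$$\Gamma_N=(\to^{<d+N})\ \cup\ (\to^d\,;\rightsquigarrow_N).$$

**Theorem 4.1.** *For every $N\ge1$ and $X\subseteq\mathbb R^d$, the set $\Gamma_N(X)$ contains $X$ and is stable.*

*Proof.* The relation $\Gamma_N$ contains the identity. Let $(x,y)\in\Gamma_N$ with $y\in G$, and put $x'=f^d(x)$. We show that $(x,f(y))\in\Gamma_N$.

Suppose that $x\to^j y$ with $j<d+N$. If $j+1<d+N$, there is nothing to prove. Otherwise $x'\in G_N$, and $x'\rightsquigarrow_N f(y)$ with $t=0$ and $p=1$.

Now suppose that $x\to^d x'\rightsquigarrow_N y$, with witness $z=x'[t,p]$. Since $y\in G$, the point $f(z)=x'[t+1,up]$ lies in $G_N$. The point $z$ shows that all times in $[t,t+1]$ are $N$-passable for $x'$. Hence $x'\rightsquigarrow_N f(y)$. ∎

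## 5. O-Minimal Invariants Must Be Closed under Jumps

Fix an o-minimal expansion of $\mathfrak R_{\exp}$. In this section, "definable" refers to this structure.

**Theorem 5.1.** *Let $(I_a)_a$ be a definable family of stable sets. For all sufficiently large $N$ and all $a$, if $x\in I_a$ and $x\rightsquigarrow_N y$, then $y\in I_a$.*

The threshold is independent of both $a$ and $x$. This uniformity comes from the following lemma.

**Lemma 5.2.** *Let $(X_{a,1})_a,\dots,(X_{a,r})_a$ be definable families with $\mathbb T=\bigcup_iX_{a,i}$ for every $a$. There is $\varepsilon>0$ such that, for every $a$, some $X_{a,i}$ contains an $\varepsilon$-ball.*

*Proof.* This is clear if $\mathbb T$ is finite. Otherwise $\mathbb T$ is a manifold of dimension $k\ge1$, and a $k$-dimensional cell in it is an open subset semi-algebraically homeomorphic to $(0,1)^k$. It therefore suffices to prove the following for definable families of covers of $(0,1)^k$: there are finitely many non-empty open boxes such that, for every $a$, one of these boxes lies in some $X_{a,i}$.

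For $k=1$, choose $b$ such that, for every $a$, the sets $X_{a,i}$ have fewer than $b$ boundary points in total. One of the intervals $O_j=((j-1)/b,\,j/b)$, $1\le j\le b$, contains none of these points. It lies in every $X_{a,i}$ that it meets.

For $k>1$, apply this argument to the last coordinate, treating the other coordinates as additional parameters. We obtain intervals $O_1,\dots,O_b$ such that the sets

$$\{w\in(0,1)^{k-1}:\{w\}\times O_j\subseteq X_{a,i}\}\qquad(i\le r,\ j\le b)$$

cover $(0,1)^{k-1}$ for every $a$. The induction hypothesis completes the proof. ∎

*Proof of Theorem 5.1.* For $a$, $x\in E$, and $t\in\mathbb R$, put

$$Z_t=\{p\in\mathbb T:x[t,p]\in I_a\}.$$

By Lemma 5.2, there is $\varepsilon>0$, independent of $(a,x,t)$, such that $Z_t$ or its complement contains a $2\varepsilon$-ball. Choose finitely many $\varepsilon$-balls $O_1,\dots,O_r$ such that every $2\varepsilon$-ball contains one of them. Then the sets

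$$\mathrm{In}_i=\{t:O_i\subseteq Z_t\},\qquad \mathrm{Out}_i=\{t:O_i\cap Z_t=\emptyset\}$$

cover $\mathbb R$. Call their boundary points *critical*. By uniform finiteness there are at most $b$ critical times, with $b$ independent of $(a,x)$. Put

$$M=M(\varepsilon),\qquad L=M+1,$$

and let $N\ge(b+2)L+1$.

Fix $x\in I_a$ and a jump $x\rightsquigarrow_N y$ with witness $z=x[t,p]$. By a *run* we now mean a sequence $x[s+j,u^jq]$, $0\le j\le N$, whose first point lies in $G_N$. Its points have times $s,\dots,s+N$, and it *spans* every subinterval of $[s,s+N]$. By stability, a run that enters $I_a$ stays there.

*Claim 1. Every closed interval of length at most $N-1$ in $[0,t+N]$ is spanned by a run.*

If its left endpoint is at most $t$, use passability at that endpoint. Otherwise use the run starting at $z$.

The critical times cut $(0,t+N)$ into at most $b+1$ open intervals. Call such an interval *inner* if it lies in some $\mathrm{In}_i$, and *outer* if it lies in some $\mathrm{Out}_i$. Each is inner, outer, or both.

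*Claim 2. If a run spans an open subinterval of length $L$ of an inner interval, it has a point of $I_a$ at a time in that subinterval. For an outer interval, it has a point outside $I_a$ at such a time.*

The run has $M$ consecutive points with times in the subinterval. By Lemma 3.1, their $\mathbb T$-coordinates meet every $O_i$. This proves the claim.

Let $J_i=(\alpha_i,\beta_i)$, for $1\le i\le k$, be those intervals of the subdivision that have length greater than $L$, in increasing order. There is at least one, since $N>(b+1)L$. The remaining intervals have total length at most $bL$. Thus

$$\alpha_1\le bL,\qquad \alpha_{i+1}-\beta_i\le bL,\qquad t+N-\beta_k\le bL.$$

*Claim 3. Every $J_i$ is inner.*

The run starting at $x$ lies in $I_a$ and spans $(\alpha_1,\alpha_1+L)$. By Claim 2, $J_1$ is not outer, so it is inner.

Suppose that $J_i$ is inner and $i<k$. The interval $[\beta_i-L,\alpha_{i+1}+L]$ has length at most $(b+2)L$, so some run spans it. This run enters $I_a$ before time $\beta_i$. It therefore lies in $I_a$ at all its times in $(\alpha_{i+1},\alpha_{i+1}+L)$. Hence $J_{i+1}$ is not outer, and the claim follows.

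Finally, $\beta_k-L\ge t$, so the run starting at $z$ spans $(\beta_k-L,\beta_k)$. By Claims 2 and 3 it enters $I_a$. Its last point is $y$, so $y\in I_a$. ∎

For a flat program, define sets in topological order by

$$I_w^N=\Gamma_{w,N}\Bigl(S_w\cup\bigcup_{e:\,v\to w}R_e(I_v^N)\Bigr), \tag{3}$$

where $\Gamma_{w,N}$ belongs to the loop at $w$.

**Corollary 5.3.** *Each $I^N$ is an $\mathfrak R_{\exp}$-definable invariant, and every o-minimal invariant contains $I^N$ for all large $N$. In particular, a flat program with a safe o-minimal invariant has one definable in $\mathfrak R_{\exp}$.*

*Proof.* The first assertion follows from Theorem 4.1. For the second, take $N$ large enough for Theorem 5.1 at every vertex, and induct along the topological order. ∎

**Example 5.4.** In contrast with the setting of [1], semi-algebraic invariants do not suffice for semi-algebraic programs. Start at $(x,y)=(1,1)$, iterate $\operatorname{diag}(2,3)$, and then iterate its inverse, both without guards. At the second vertex, declare the states with $x=1$ and $y\ne1$ bad. The curve $C=\{(2^t,3^t):t\in\mathbb R\}$, used at both vertices, is a safe invariant.

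Let $I$ be the second component of any safe o-minimal invariant. By Theorem 5.1, its points with sufficiently large $x$ can flow to $x=1$, so they lie on $C$. They include $(2^n,3^n)$ for all large $n$. If $I$ were semi-algebraic, a non-zero polynomial would vanish on an arc of $C$. This contradicts the linear independence of the functions $t\mapsto(2^i3^j)^t$.

## 6. Deciding the Existence of O-Minimal Certificates

### 6.1 Safety of flat programs and the real exponential field

Let $\mathbb T^\circ$ be the identity component of $\mathbb T$. A loop is *aligned* if $G\cap E$ is preserved by $x\mapsto x[0,p]$ for all $p\in\mathbb T^\circ$. This holds for arbitrary guards when $\Xi$ consists of roots of unity. It holds for arbitrary $\Xi$ when $G=\mathbb R^d$.

**Theorem 6.1.** *Consider the problem of deciding whether a flat program with aligned loops has a safe o-minimal invariant.*

1. *The problem is decidable if the theory of $\mathfrak R_{\exp}$ is decidable, and hence under Schanuel's conjecture. In positive instances, an $\mathfrak R_{\exp}$-definable safe invariant can then be computed.*
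2. *It is unconditionally decidable for semi-algebraic programs in which all non-zero eigenvalues have modulus $1$. The computed invariant is then semi-algebraic.*
3. *If it is decidable for semi-algebraic programs with triangular matrices, then the theory of $\mathfrak R_{\exp}$ is decidable.*

Corollary 5.3 gives no bound on $N$. To obtain a decision procedure, we first describe invariants using a number of jumps that does not depend on $N$.

Fix an aligned loop and put $m=|\mathbb T/\mathbb T^\circ|$, so that $u^m\in\mathbb T^\circ$. For $x\in E$, let

$$J(x)=\{t\in\mathbb R:x[t,1]\in G_m\}.$$

For $p\in\mathbb T^\circ$, alignment gives $x[t,p]\in G_m$ if and only if $t\in J(x)$. In particular, $J(x[t,p])=J(x)-t$. Let $b\ge1$ bound the number of connected components of $J(x)$ for all $x$. Such a bound exists by uniform finiteness. Given a decision procedure for the theory, it can be found by trying $b=1,2,\dots$.

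A *block of duration $t\ge m$* leads from $x\in E$ to $x[t,p]$, where $p\in\mathbb T^\circ$ and $[0,t-m]\subseteq J(x)$. Define the following relations.

- $K_0$ is the identity on $E$.
- For $n\ge1$, $K_n$ consists of the blocks with $t=nm$ and $p=u^{nm}$.
- $L_N$ consists of all blocks with $t\ge Nm$.

Put

$$H_N=K_0\cup\dots\cup K_{N-1}\cup L_N,\qquad \Delta_N=(\to^{<d})\ \cup\ (\to^d\,;H_N^{\,b}\,;\to^{<m}).$$

Since $K_n\subseteq L_N$ for $n\ge N$, the relations $H_N$ decrease with $N$, and each contains every $K_n$.

**Lemma 6.2.** *For every $X$, the set $\Delta_N(X)$ contains $X$ and is stable. Every o-minimal stable set is closed under $\Delta_N$ for all large $N$.*

*Proof.* We first show that $H_N^{b+1}=H_N^b$. Consider $b+1$ consecutive blocks from $H_N$, starting at $x$. A block that starts at time $s$ and has duration $t$ occupies the interval $[s,s+t-m]\subseteq J(x)$. These intervals occur in increasing order, so two consecutive ones lie in the same component of $J(x)$. The corresponding blocks merge into one block. The merged block belongs to some $K_n$ if both original blocks do, and to $L_N$ otherwise. This proves the equality.

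Now append a step to a computation in $\Delta_N$. The only case that does not immediately remain in $\Delta_N$ is that of $m$ final steps. These form a block in $K_1$, which is absorbed by the equality just proved. Thus $\Delta_N(X)$ is stable, and it clearly contains $X$.

For the second assertion, note that $K_n\subseteq{\to^{nm}}$. Consider a block in $L_N$ from $x$ to $x[t,p]$. For all $s\in[0,t-Nm]$ and $q\in\mathbb T^\circ$, we have $x[s,q]\in G_{Nm}$. Hence $x\rightsquigarrow_{Nm}x[t,p]$, with witness $x[t-Nm,u^{-Nm}p]$. Theorem 5.1 now applies. ∎

*Proof of Theorem 6.1(1) and (2).* By Lemma 6.2, Corollary 5.3 remains true with $\Delta_N$ in place of $\Gamma_N$ in (3). We must decide whether the resulting invariant is safe for some $N$.

Expand (3) along the finitely many paths of the program, and distribute unions. The reachable bad states then form a finite union of sets $\Sigma(H_N,\dots,H_N)$. Here a *scheme* $\Sigma$ is the image of a definable set under a fixed finite composition of definable relations and placeholders. Each placeholder is filled by the relation $H_N$ of its own loop. These sets decrease with $N$. It therefore suffices to decide, for each scheme, whether it is empty for some $N$.

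We use induction on the number $k$ of placeholders. For $k=0$, emptiness is a first-order sentence. For $k>0$, observe that $L_N$ is uniformly definable for real $N\ge1$. We can thus decide the sentence

$$\forall N\ge1:\quad \Sigma(L_N,\dots,L_N)\ne\emptyset.$$

If it is true, the scheme is never empty. If it is false, search for an integer $N_0$ with $\Sigma(L_{N_0},\dots,L_{N_0})=\emptyset$. For $N\ge N_0$ we have

$$K_0\cup\dots\cup K_{N_0-1}\ \subseteq\ H_N\ \subseteq\ K_0\cup\dots\cup K_{N_0-1}\cup L_{N_0}.$$

Every witness to non-emptiness must therefore use some $K_n$ with $n<N_0$. It follows that, for $N\ge N_0$, the scheme is the union of the $kN_0$ schemes obtained by replacing one placeholder by such a $K_n$. Each of these has $k-1$ placeholders, which completes the induction.

In a positive instance, search for a safe $N$ and output (3). Under the hypotheses of (2), Lemma 3.1 shows that every formula used belongs to the language of $\mathfrak R_0$. ∎

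*Proof of Theorem 6.1(3).* By [13], it suffices to enumerate the true existential sentences of $\mathfrak R_{\exp}$. Introducing auxiliary variables puts any such sentence in the form $\exists x\,P(x,e^x)=0$, where $P$ is an integer polynomial and $e^x$ is taken coordinatewise. Write $x_i=a_i-a_0$ and clear powers of $e^{a_0}$. We obtain an integer polynomial $Q$ such that, after renumbering the variables, the sentence is true if and only if, for some integer $B\ge1$,

$$\exists a\in[1,B]^n:\quad Q(a,e^a)=0. \tag{4}$$

It remains to decide (4). Consider the following flat program.

1. Set $k\leftarrow1$, and repeat $k\leftarrow k+1$ any number of times.
2. Set $c\leftarrow1/k$, and set $(a_i,b_i)\leftarrow(0,1)$ for all $i$.
3. For $i=1,\dots,n$ in turn, repeat $(a_i,b_i)\leftarrow(a_i+c,\,(1+c)b_i)$ any number of times.
4. Continue only if $a\in[1,B]^n$ and $Q(a,b)^2\le c$. Discard all variables except $k$.
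5. While $k\ge1$, set $k\leftarrow k-1$. The only bad state is $k=1/2$ at this last loop.

Its data are semi-algebraic and its matrices are triangular.

Suppose that $a^*$ satisfies (4). For each integer $k\ge1$, the program can reach $a_i=\lfloor ka_i^*\rfloor/k$ and $b_i=(1+1/k)^{ka_i}$. Then $Q(a,b)=O(1/k)$, so every large integer $k$ reaches the last loop. An o-minimal invariant there contains a half-line. By stability it contains $1/2$, and so is not safe.

Suppose instead that (4) fails. By compactness and uniform convergence, there is an integer $k_0$ such that the test in line 4 fails whenever $k\ge k_0$ is real, $c=1/k$, and $b_i=(1+1/k)^{ka_i}$ for all $i$. Before the test, use the condition

$$k\in\{1,\dots,k_0\}\cup[k_0,\infty),$$

together, from line 3 onwards, with $c=1/k$ and $b_i=(1+c)^{a_i/c}$. At the last loop, use $k\in\{0,\dots,k_0\}$. This is a safe $\mathfrak R_{\exp}$-definable invariant.

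Thus (4) holds exactly when no safe o-minimal invariant exists. ∎

**Remark 6.3.** Without alignment, the problem is at least as hard as Positivity. Run a given loop from a rational point, counting its iterations in $k$. Allow an exit at any time to line 5 above. If the loop halts, the reachable states form a finite safe invariant. If it does not, every natural number reaches line 5, and no safe o-minimal invariant exists.

### 6.2 Unconditional decidability for termination

We now drop alignment. For $x\in E$, call $\{p\in\mathbb T:x[t,p]\notin G\}$ the *hole of $x$ at time $t$*.

**Theorem 6.4.** *Let $(f,G)$ be a loop and $S$ a set of initial states, with $G$ and $S$ semi-algebraic. The following are equivalent.*

- *(a) There is an o-minimal termination certificate.*
- *(b) There is $N$ such that, for every $x\in f^d(S)$, the $N$-passable times for $x$ are bounded above.*
- *(c) There is $\varepsilon>0$ such that, for every $x\in f^d(S)$, the hole of $x$ contains an $\varepsilon$-ball at all sufficiently large times.*
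- *(d) There are a semi-algebraic set $I\supseteq S$ with $f(I)\subseteq I$ and a semi-algebraic ranking function on $I$.*

*These conditions are decidable. When they hold, the objects in (d) can be computed.*

The time bounds in (b) and (c) may depend on $x$. The constants $N$ and $\varepsilon$ may not.

We need a semi-algebraic measure of progress towards the time at which signs stabilise. Write $x^+=x[1,1]$ for one step without rotation. For a rational polynomial $q$, let $\operatorname{sgn}_\infty q(x)$ be the sign of $q(x[t,1])$ for large $t$.

**Lemma 6.5.** *The function $\operatorname{sgn}_\infty q$ on $E$ is effectively semi-algebraic. Moreover, one can compute a semi-algebraic function $r_q:E\to[0,\infty)$ such that $r_q(x^+)\le r_q(x)$ for all $x$, and*

$$r_q(x^+)\le r_q(x)-1\qquad\text{whenever }\operatorname{sgn}q(x)\ne\operatorname{sgn}_\infty q(x).$$

*Proof.* Expanding (2) and collecting terms gives

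$$q(x[t,1])=\sum_{\nu}\sum_j a_{\nu,j}(x)\,\nu^t\binom tj.$$

Here $\nu$ ranges over the distinct products of at most $\deg q$ moduli of non-zero eigenvalues, including the empty product. The index $j$ is bounded. After finitely many semi-algebraic case distinctions, the numbers $\nu$ and $a_{\nu,j}$ are effectively semi-algebraic functions of $x$. The numbers $\nu$ depend only on $c$. The functions $\nu^t\binom tj$ are linearly independent, so Pascal's identity gives

$$a_{\nu,j}(x^+)=\nu\,\bigl(a_{\nu,j}(x)+a_{\nu,j+1}(x)\bigr). \tag{5}$$

If all coefficients vanish, both signs are zero, and we put $r_q(x)=0$. Otherwise, let $(\mu,k)$ be the lexicographically largest index with $a:=a_{\mu,k}(x)\ne0$. Then $\operatorname{sgn}_\infty q(x)=\operatorname{sgn}a$, which proves the first assertion. Passing to $x^+$ preserves $(\mu,k)$ and multiplies $a$ by $\mu$.

Put $P_x(t)=a^{-1}\sum_j a_{\mu,j}(x)\binom tj$. This polynomial is identically $1$ or tends to $+\infty$, and $P_{x^+}(t)=P_x(t+1)$. Define $h(x)=0$ if $P_x\ge1$ on $[0,\infty)$, and otherwise

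$$h(x)=1+\sup\{t\ge0:P_x(t)<1\}.$$

Then $h(x^+)\le\max(h(x)-1,0)$.

For $\nu<\mu$, put

$$\eta_\nu=\frac{\mu-\nu}{2\nu},\qquad \gamma_\nu=\frac{\nu(1+\eta_\nu)}{\mu}<1,\qquad g_\nu(x)=\frac1{|a|}\sum_j\eta_\nu^{-j}\,|a_{\nu,j}(x)|.$$

By (5), $g_\nu(x^+)\le\gamma_\nu g_\nu(x)$. Define

$$r_q=h+\sum_{\nu<\mu}\frac{g_\nu}{1-\gamma_\nu}.$$

This function is semi-algebraic. On passing to $x^+$, the term $h$ does not increase, and the sum decreases by at least $\sum_\nu g_\nu(x)$.

Suppose that the two signs differ. Then

$$0\ \ge\ q(x)/a\ \ge\ P_x(0)-\sum_{\nu<\mu}g_\nu(x).$$

Either $P_x(0)<1$, in which case $h$ decreases by at least $1$, or $\sum_\nu g_\nu(x)\ge1$. In both cases $r_q$ decreases by at least $1$. ∎

By quantifier elimination, Lemma 6.5 shows that for every semi-algebraic $X\subseteq E$ the set

$$X^\infty=\{x\in E:x[t,1]\in X\text{ for all large }t\}$$

is effectively semi-algebraic.

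*Proof of Theorem 6.4.* We saw in Section 2 that (d) implies (a).

**(a) implies (b).** Apply Theorem 5.1 twice: to the family $(W(x))_x$ for the loop $(f,G)$, and to the set $I$ for the loop $(f,\mathbb R^d)$. Choose $N$ large enough for both. We show that (b) holds with $2N+1$.

Otherwise, some $x\in f^d(S)$ has arbitrarily large $(2N+1)$-passable times. By o-minimality, all times beyond some $\tau_0\ge0$ are $(2N+1)$-passable. Choose points

$$z_i=x[t_i,p_i]\in G_{2N+1},\qquad t_1\ge\tau_0,\qquad t_{i+1}\ge t_i+N+1,$$

and put $y_i=f^N(z_i)\in G_{N+1}$.

Since $x\in I$, Example 3.3 and the choice of $N$ give $y_i\in I$. Hence $f(y_i)\in W(y_i)\cap G_N$. For $j>i$, the point $z_j$ witnesses a jump $f(y_i)\rightsquigarrow_N y_j$. Therefore $(y_i,y_j)\in W$ for all $i<j$. By Ramsey's theorem, one of $W_1,\dots,W_k$ has an infinite chain. This is a contradiction.

**(b) implies (c).** Consider the pairs $(x,t)$ for which no $p\in\mathbb T$ satisfies $x[t,p]\in G_N$. For each such pair, the $N$ sets

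$$\{p\in\mathbb T:x[t+j,u^jp]\notin G\},\qquad 0\le j<N,$$

cover $\mathbb T$. Lemma 5.2 gives $\varepsilon>0$, independent of $(x,t)$, such that one of them contains an $\varepsilon$-ball. Thus, for every $x\in f^d(S)$, the hole contains an $\varepsilon$-ball at arbitrarily large times. By o-minimality, it does so at all large times.

**(c) implies (b).** Choose finitely many $\varepsilon/2$-balls such that every $\varepsilon$-ball contains one of them. Fix $x\in f^d(S)$. By o-minimality, one of these balls lies in the hole of $x$ at all large times. Lemma 3.1 then shows that, for large $s$, no point $x[s,p]$ lies in $G_N$, where $N=M(\varepsilon/2)$.

**(b) implies (d).** Define the semi-algebraic sets

$$Y=\{x\in E:x[0,p]\in G_N\text{ for some }p\in\mathbb T\},\qquad I'=(E\setminus Y)^\infty.$$

The set $Y$ is preserved by $\mathbb T$, so $I'$ is preserved by $\mathbb R\times\mathbb T$. By (b), $I'$ contains $f^d(S)$. Hence $I=\{x:f^d(x)\in I'\}$ contains $S$ and satisfies $f(I)\subseteq I$.

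Let $r$ be the sum of the functions $r_q$, where $q$ ranges over the polynomials in a quantifier-free definition of $Y$. If $x\in I'\cap Y$, then some such $q$ has a present sign different from its eventual sign. Thus $r(x^+)\le r(x)-1$ on $I'\cap Y$, and $r(x^+)\le r(x)$ on all of $E$.

Put $\bar r(x)=\inf_{p\in\mathbb T}r(x[0,p])$. Since $u\mathbb T=\mathbb T$, we have

$$\bar r(f(x))=\inf_{p\in\mathbb T}r\bigl(x[0,p]^+\bigr).$$

The set $I'\cap Y$ is preserved by $\mathbb T$. It follows that $\bar r$ never increases under $f$, and that it decreases by at least $1$ on $I'\cap Y$.

Let $\ell(x)$ be the largest $j\le N+d$ with $x\in G_j$, and define

$$\rho(x)=\bar r(f^d(x))+\ell(x).$$

This function is non-negative and semi-algebraic. Take $x\in I\cap G$. If $x\in G_{N+d}$, then $f^d(x)\in I'\cap Y$. The first term of $\rho$ decreases by at least $1$, and the second cannot increase. If $x\notin G_{N+d}$, the second term decreases by $1$ and the first does not increase. So $\rho$ is a ranking function on $I$.

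**Decidability.** Regard $\varepsilon$ as an additional symbolic constant of the loop. The set

$$X=\{(\varepsilon,x):\varepsilon>0,\ x\in E,\text{ and the hole of }x\text{ at time }0\text{ contains an }\varepsilon\text{-ball}\}$$

is semi-algebraic. Condition (c) is the sentence

$$\exists\varepsilon>0\ \ \forall x\in S:\quad(\varepsilon,f^d(x))\in X^\infty$$

of $\mathfrak R_0$, and is therefore decidable.

For fixed $N$, condition (b) says that $f^d(S)\subseteq(E\setminus Y)^\infty$, which is also decidable. In a positive instance we search for such an $N$. The construction of $I$ and $\rho$ from $N$ is effective. ∎

**Example 6.6.** Let $z$ be a complex variable, and consider

$$\texttt{while } c>0\ \wedge\ |z|=1\ \wedge\ |z-1|\ge c\ \texttt{ do } z\leftarrow\tfrac{3+4i}{5}\,z.$$

The rotation is irrational, so the loop terminates from every state. Condition (c) holds for every precondition $c\ge c_0>0$. It fails for $S=\mathbb R^3$, because the holes shrink as $c\to0$. Thus no o-minimal structure contains a termination certificate covering all initial states.

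For convex guards this phenomenon cannot occur, and semi-algebraic ranking functions are complete.

**Corollary 6.7.** *Suppose that $G$ is semi-algebraic and that $\{y:(c,y)\in G\}$ is convex for every $c$. Then the loop terminates from every real state if and only if it has a semi-algebraic ranking function on $\mathbb R^d$.*

*Proof.* A ranking function implies termination. For the converse, suppose that (c) fails for $S=\mathbb R^d$. We construct an infinite run.

Let $\beta\in\mathbb C^\Xi$ be the Haar average of $\mathbb T$. Its coordinate $\beta_\xi$ is $1$ for $\xi=1$ and $0$ otherwise. Every non-zero real linear functional on the span of $\mathbb T-\beta$ has mean zero on $\mathbb T-\beta$, and so has a positive maximum there. By compactness, these maxima are bounded away from zero for functionals of norm one. By separation, there is therefore $\varepsilon>0$ such that every subset of $\mathbb T$ meeting all $\varepsilon$-balls has $\beta$ in its convex hull.

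Since (c) fails, o-minimality gives $x=(c,y)\in E$ such that $\{p:x[t,p]\in G\}$ meets every $\varepsilon$-ball for all large $t$. Put

$$x^*=\Bigl(c,\ \sum_{\lambda>0}\pi_\lambda y\Bigr).$$

Formula (2) is affine in $p$, and its value at $p=\beta$ is $x^*[t,1]$. By convexity, $x^*[t,1]\in G$ for all large $t$. The group $\mathbb T$ fixes $x^*$, so $f^n(x^*)=x^*[n,1]$. A tail of this orbit is an infinite run. ∎
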